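# Exact fluctuations of the time averaged mean squared displacement in heterogeneous diffusion processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the long time statistics of the time averaged mean squared displacement (MSD) for diffusion with diffusivity $D(x)\sim D_0|x|^\alpha$. In the Stratonovich interpretation we cover every real $\alpha$. For $|\alpha|<2$ we obtain the limit law and an exact ergodicity breaking parameter EB, which increases strictly with $|\alpha|$ and diverges as $2^{4/(2-\alpha)}$ at the critical point $\alpha=2$. There is a second transition at $\alpha=-2$. Below it the mean time averaged MSD is sublinear in the lag time, its amplitude is half-Gaussian, and $\mathrm{EB}=\pi/2-1$. A third transition occurs at $\alpha=6$. Near and at $\alpha=2$ we find the sharp exponential number of trajectories needed to measure EB. The limit laws and EB for $\alpha<2$ extend to every noise interpretation for which the origin is not absorbing. In the subdiffusive range, EB never exceeds its value for the continuous time random walk with the same MSD exponent.

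## I. Introduction

Diffusion is called anomalous when the mean squared displacement (MSD) follows a power law

$$\langle x^2(t)\rangle\simeq t^p\tag{1}$$

with $p\ne1$. Such laws are observed in living cells, membranes and porous media, and unrelated mechanisms can produce the same exponent [3]. Time averages along single trajectories help to tell these mechanisms apart, because in a weakly non-ergodic process they stay random however long the trajectory is. The standard example is the subdiffusive continuous time random walk (CTRW), whose time averaged MSD has a Mittag-Leffler distribution [4].

Heterogeneous diffusion processes (HDPs) describe media in which the diffusivity depends on position, as measured in the cytoplasm [5]. Cherstvy, Chechkin and Metzler showed that power-law HDPs are weakly non-ergodic [2]. Cherstvy and Metzler then simulated a wide range of exponents $\alpha$ [1]. They found that the fluctuations of the time averaged MSD grow with $|\alpha|$, seem to diverge at $\alpha=2$, and decrease beyond it. They also noted a resemblance to the CTRW. The ergodicity breaking parameter EB was available only approximately. At $\alpha=1$, for example, the estimate of Ref. [2] is $2/3$, while the simulations there give about $1.4$.

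Later exact work concerns observables of the position. Leibovich and Barkai mapped HDPs to Bessel processes and found Mittag-Leffler statistics for observables that are integrable against the infinite invariant density [6]. Occupation times were solved for HDPs [7,8] and for geometric Brownian motion [9]. The time averaged MSD of geometric Brownian motion, which is the case $\alpha=2$, was studied in Ref. [10]. To our knowledge, its limit law and exact EB for general $\alpha$ have not been obtained.

Here we derive both. We also prove the trends seen in Ref. [1], correct the accepted formula for the mean time averaged MSD, and locate two further transitions.

The method combines known ideas. The time averaged MSD is approximated by a time integral of the local diffusivity, as for fluctuating diffusivities [11]. Where that integral diverges, a local time takes over, as in the theorems of Darling and Kac [12] and Jacod [13]. Transitions governed by the integrability of an observable are familiar from infinite ergodic theory [14]. Finite ensembles are treated as in the random energy model [15], which has been applied to sample means of geometric Brownian motion [16].

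Section II defines the model, Sec. III contains the results and their proofs, and Sec. IV compares them with the published simulations.

## II. Heterogeneous diffusion processes

We read the Langevin equation $\dot x=\sqrt{2D(x)}\,\zeta(t)$ as the Itô equation

$$dx=\lambda D'(x)\,dt+\sqrt{2D(x)}\,dB_t,\qquad 0\le\lambda\le1,\tag{2}$$

where $B$ is standard Brownian motion. The values $\lambda=0,\frac12,1$ give the Itô, Stratonovich and Hänggi–Klimontovich interpretations. Reference [1] uses $\lambda=\frac12$. The initial position is fixed and arbitrary. For $\alpha\neq2$ put

$$p=\frac2{2-\alpha},\qquad a=p-1,\qquad \nu=\frac{1-(1-\lambda)\alpha}{2-\alpha},\qquad c=\Big(\frac{\sqrt{2D_0}}{|p|}\Big)^{p}.\tag{3}$$

We will use the identities

$$\nu+a=\frac p2(1+\lambda\alpha),\qquad \beta:=1-\nu=\frac{1-\lambda\alpha}{2-\alpha}.$$

Let $D=D_0|x|^\alpha$ with $\alpha<2$. Itô's formula gives $x=c\,\mathrm{sgn}(Y)|Y|^p$, where away from the origin

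$$dY=\frac{2\nu-1}{2Y}\,dt+dB_t .\tag{4}$$

Thus $R=|Y|$ is a Bessel process of dimension $2\nu$ [6]. The equation does not fix the behavior at the origin [17]. We take the symmetric solution, in which $R$ is reflected instantaneously and each excursion receives an independent fair sign. This requires $\nu>0$, which we assume and which is automatic for $\lambda\ge\frac12$. For $\lambda=\frac12$ we have $\nu=\frac12$, and $Y$ is Brownian motion.

To include regularized diffusivities we treat $x(t)=f(Y_t)$ under the following hypothesis.

**(H)** The function $f$ is measurable, locally bounded, and odd or even. For large $y$ it is continuously differentiable, with $f'(y)\sim cp\,y^{a}$.

For $\lambda=\frac12$ this covers every even, continuous, positive $D(x)\sim D_0|x|^\alpha$ with $\alpha<2$, and hence the offsets used in simulations. In that case $f$ is the inverse of $x\mapsto\int_0^x(2D)^{-1/2}$.

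For a trajectory of length $T$, a lag time $\Delta$, and $\tau=T-\Delta$, define

$$\overline{\delta^2}=\frac S\tau,\qquad S=\int_0^\tau[x(t+\Delta)-x(t)]^2dt,\qquad \xi=\frac{\overline{\delta^2}}{\langle\overline{\delta^2}\rangle}.\tag{5}$$

We write $\mathrm{EB}_T=\langle\xi^2\rangle-1$ and $\mathrm{EB}=\lim_{T\to\infty}\mathrm{EB}_T$, with $\Delta$ fixed.

The Mittag-Leffler variable $\mathcal M_\beta$ has moments $n!\,\Gamma(1+\beta)^n/\Gamma(1+n\beta)$. Its variance is the CTRW value [4]

$$\mathrm{EB}_{\rm CTRW}(\beta)=\frac{2\Gamma(1+\beta)^2}{\Gamma(1+2\beta)}-1.\tag{6}$$

In particular, $\mathcal M_{1/2}$ has the half-Gaussian density $\frac2\pi e^{-\xi^2/\pi}$ and variance $\frac\pi2-1$.

We use four standard facts [18–20]. Here $\rho$ is the Bessel process started at zero, which has Brownian scaling, and $\langle\cdot\rangle_r$ is the average for the starting point $r$.

**(B1)** The density of $\rho_t$ is $k_\nu t^{-\nu}r^{2\nu-1}e^{-r^2/2t}$, with $k_\nu=2^{1-\nu}/\Gamma(\nu)$. Hence $\langle\rho_t^{2b}\rangle=(2t)^b\,\Gamma(\nu+b)/\Gamma(\nu)$ for $b>-\nu$.

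**(B2)** For any starting point one can realize $R^2=\rho^2+Q$, where $Q\ge0$ is an independent squared Bessel process of dimension zero. This process is absorbed at zero in finite time. Thus $R\ge\rho$ always, and $R=\rho$ eventually.

**(B3)** For $\nu<1$ there is a local time $\ell^r$ such that $\int_0^1u(\rho_s)\,ds=\int_0^\infty u(r)\,\ell^r\,r^{2\nu-1}dr$. Almost surely it is continuous in $r\geq0$ and has compact support. The variable $\ell=\ell^0$ has the law of $(k_\nu/\beta)\mathcal M_\beta$.

**(B4)** If $A=\int_0^\tau u(Y_t)\,dt$ with $u\ge0$, Kac's moment formula gives $\langle A^n\rangle\le n!\,(\sup_y\langle A\rangle_y)^n$.

## III. Results

### A. Time averaged MSD and its amplitude scatter

Define the local moments of an increment,

$$g_j(r)=\big\langle[f(Y_\Delta)-f(r)]^{2j}\big\rangle_r,\qquad j=1,2 .\tag{7}$$

**Theorem 1.** *Let $\alpha<2$ and $\nu>0$, and assume (H). As $T\to\infty$, $\xi$ converges in distribution, together with its first two moments, to the following limit $\xi_\infty$.*

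*(i) If $\lambda\alpha>-1$, then*

$$\xi_\infty=\frac{p\,\Gamma(\nu)}{2^a\Gamma(\nu+a)}\int_0^1\rho_s^{2a}\,ds,\qquad \langle\overline{\delta^2}\rangle\sim\frac1{1+\lambda\alpha}\,\frac\Delta T\,\langle x^2(T)\rangle .\tag{8}$$

*(ii) If $\lambda\alpha=-1$, then $\beta=p$ and*

$$\xi_\infty=\mathcal M_p,\qquad \langle\overline{\delta^2}\rangle\sim\frac p2\,\frac\Delta T\,\langle x^2(T)\rangle\ln\frac T\Delta .\tag{9}$$

*(iii) If $\lambda\alpha<-1$, then*

$$\xi_\infty=\mathcal M_\beta,\qquad \langle\overline{\delta^2}\rangle\sim\frac{k_\nu I}{\beta}\,T^{-\nu},\qquad I=\int_0^\infty g_1(r)\,r^{2\nu-1}dr<\infty.\tag{10}$$

*For the pure power law in case (iii), $I\propto\Delta^{p+\nu}$ with $p+\nu<1$.*

References [1,2] give $\langle\overline{\delta^2}\rangle=(\Delta/T)\langle x^2(T)\rangle$ in the Stratonovich case. That relation lacks the factor $1/(1+\alpha/2)$ for $\alpha>-2$. For $\alpha<-2$ it is replaced by $\langle\overline{\delta^2}\rangle\simeq\Delta^{p+1/2}T^{-1/2}$.

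The proof rests on two lemmas. Put $\kappa=c^2p^2\Delta$.

**Lemma 1.** *The $g_j$ are locally bounded. As $r\to\infty$, $g_1(r)\sim\kappa r^{2a}$ and $g_2(r)\sim3\kappa^2r^{4a}$.*

*Proof.* The function $f$ has polynomial growth, and the even moments of $R_\Delta$ are polynomials in $r$. This gives local boundedness.

Let $E_r$ be the event that $Y$, started at $r$, stays in $(r/2,2r)$ up to time $\Delta$. Inside this interval the drift in Eq. (4) is $O(1/r)$. For large $r$, leaving it therefore requires $\max_{t\le\Delta}|B_t|\ge r/4$, which has probability at most $2e^{-r^2/32\Delta}$. By the Cauchy–Schwarz inequality, the complement of $E_r$ contributes less than any power of $1/r$ to $g_j$.

On $E_r$ the mean value theorem gives

$$f(Y_\Delta)-f(r)=f'(\eta)\,[B_\Delta+O(1/r)],$$

with $\eta$ between $r$ and $Y_\Delta$. The ratio $f'(\eta)/(cpr^a)$ is bounded and tends to one. Dominated convergence finishes the proof. ∎

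The second lemma is of classical Darling–Kac type. We prove it in the form needed here.

**Lemma 2.** *Let $g\ge0$ be locally bounded, with $g(r)\sim Kr^{2b}$ and $K>0$. If $b<0$, assume $\nu<1$. Let $A=\int_0^\tau g(R_t)\,dt$. Then $A/w_\tau\to Z$ in distribution and with all moments, where*

$$(w_\tau,Z)=\begin{cases}\big(K\tau^{1+b},\ \int_0^1\rho_s^{2b}ds\big),&\nu+b>0,\\[3pt] \big(\tfrac K2\tau^\beta\ln\tau,\ \ell\big),&\nu+b=0,\\[3pt] \big(\tau^\beta\int_0^\infty g(r)r^{2\nu-1}dr,\ \ell\big),&\nu+b<0.\end{cases}\tag{11}$$

*Proof.* By (B2), replacing $R$ by $\rho$ changes $A$ by an almost surely bounded amount. Since $w_\tau\to\infty$, we may start at zero when proving convergence in distribution. By scaling, $A$ then has the law of $\tau\int_0^1g(\sqrt\tau\rho_s)\,ds$.

Suppose $\nu+b>0$. For $r>0$ the function $\tau^{-b}g(\sqrt\tau r)$ tends to $Kr^{2b}$. For $\tau\geq1$ it is bounded by $Cr^{2b}$ if $b<0$, and by $C(1+r)^{2b}$ if $b\geq0$. By (B1),

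$$\Big\langle\int_0^1\rho_s^{2b}ds\Big\rangle=\frac{2^b\,\Gamma(\nu+b)}{(1+b)\Gamma(\nu)}<\infty,\tag{12}$$

so dominated convergence applies along almost every path.

Suppose $\nu+b\le0$. By (B3), $A$ has the law of

$$\tau^\beta\int_0^\infty g(r)\,\ell^{r/\sqrt\tau}\,r^{2\nu-1}dr .\tag{13}$$

If $\nu+b<0$, dominated convergence again gives the claim. If $\nu+b=0$, split the integral at $r=\epsilon\sqrt\tau$. The upper part stays bounded. In the lower part the local time is uniformly close to $\ell$ for small $\epsilon$, and $\int_0^{\epsilon\sqrt\tau}g\,r^{2\nu-1}dr\sim\frac K2\ln\tau$. Letting $\tau\to\infty$ and then $\epsilon\to0$ gives the claim.

It remains to bound all moments of $A/w_\tau$ uniformly. For $b\ge0$ this follows from Minkowski's inequality and $\|g(R_t)\|_{L^n}\le C_n(1+t)^b$. For $b<0$, use $g\le C(1+r)^{2b}$ and $R\ge\rho$ to get

$$\sup_r\langle A\rangle_r\le C\int_0^\tau\langle(1+\rho_t)^{2b}\rangle\,dt.$$

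By (B1) the integrand is $O(t^b)$, $O(t^{-\nu}\ln t)$ and $O(t^{-\nu})$ in the three cases. The right side is thus $O(w_\tau)$, and (B4) bounds every moment. ∎

*Proof of Theorem 1.* Apply Lemma 2 with $g=g_1$, $b=a$ and $K=\kappa$. This is allowed because $a<0$ implies $\nu<1$. Write

$$S-A=\int_0^\tau z_t\,dt,\qquad z_t=[x(t+\Delta)-x(t)]^2-g_1(R_t).$$

By the Markov property and symmetry, $z_t$ has zero conditional mean given the path up to time $t$. It is determined by the path up to time $t+\Delta$. Hence $\langle z_sz_t\rangle=0$ for $|t-s|\ge\Delta$, and

$$\langle(S-A)^2\rangle\le2\Delta\int_0^\tau\langle g_2(R_t)\rangle\,dt .\tag{14}$$

For $a\ge0$ the right side is $O(\tau^{1+2a})$. For $a<0$ we have $g_2\le C(1+r)^{2a}$, so it is $O(w_\tau)$. In both cases it is $o(w_\tau^2)$. Therefore $S/w_\tau\to Z$ with its first two moments, and $\xi_\infty=Z/\langle Z\rangle$.

The sign of $\nu+a$ is that of $1+\lambda\alpha$, which gives the three cases. The means follow from Eqs. (11) and (12), from (B3), and from

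$$\langle x^2(T)\rangle\sim c^2(2T)^p\,\frac{\Gamma(\nu+p)}{\Gamma(\nu)}.$$

For the pure power law, scaling gives $g_1(r;\Delta)=\Delta^pg_1(r/\sqrt\Delta;1)$, so $I\propto\Delta^{p+\nu}$. Finally, $p+\nu=1+(\nu+a)<1$ in case (iii). ∎

### B. Ergodicity breaking parameter

We write $(z)_k=z(z+1)\cdots(z+k-1)$.

**Theorem 2.** *Under the assumptions of Theorem 1 the following statements hold.*

*(a) If $\lambda\alpha>-1$, then*

$$\boxed{\ \mathrm{EB}=\sum_{k=1}^\infty\frac{[(1-p)_k]^2}{k!\,(\nu)_k}\,\frac p{p+k}={}_3F_2(1-p,1-p,p;\,\nu,p+1;\,1)-1.\ }\tag{15}$$

*If $\lambda\alpha\le-1$, then $\mathrm{EB}=\mathrm{EB}_{\rm CTRW}(\beta)$.*

*(b) For every $\alpha<0$ we have $\mathrm{EB}\le\mathrm{EB}_{\rm CTRW}(p)$, with equality exactly when $\lambda\alpha=-1$.*

*(c) For $\lambda=\frac12$, EB equals $\frac\pi2-1$ on $\alpha\le-2$, decreases strictly to zero on $[-2,0]$, and increases strictly on $[0,2)$. As $\alpha\uparrow2$,*

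$$\mathrm{EB}\sim\frac{4^p}{6\sqrt2}.\tag{16}$$

For integer $p$ the series terminates. With $\lambda=\frac12$ it gives $\mathrm{EB}=4/3$ at $\alpha=1$ and $\mathrm{EB}=38/5$ at $\alpha=4/3$. For $\lambda<\frac12$ its first term shows that EB already diverges as $\alpha\uparrow1/(1-\lambda)<2$, where $\nu\to0$.

*Proof of (a).* Only the case $\lambda\alpha>-1$ needs an argument. For $s<t$ put $u=s/t$. The Bessel transition density shows that $V_1=\rho_s^2/2s$ and $V_2=\rho_t^2/2t$ have Kibble's bivariate gamma density [21],

$$\frac{(v_1v_2/u)^{(\nu-1)/2}}{\Gamma(\nu)(1-u)}\,e^{-(v_1+v_2)/(1-u)}\,I_{\nu-1}\Big(\frac{2\sqrt{uv_1v_2}}{1-u}\Big).$$

Expanding the Bessel function exhibits this as a mixture. An index $J=k$ is chosen with probability $(1-u)^\nu(\nu)_ku^k/k!$. Given $J$, the $V_i$ are independent gamma variables of shape $\nu+J$ and scale $1-u$.

With $m(k)=\Gamma(\nu+k+a)/\Gamma(\nu+k)$ we obtain

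$$F_a(u):=\frac{\langle V_1^aV_2^a\rangle}{\langle V_1^a\rangle^2}=\frac{\langle m(J)^2\rangle}{\langle m(J)\rangle^2}=(1-u)^{\nu+2a}\,{}_2F_1(\nu+a,\nu+a;\nu;u).\tag{17}$$

By Euler's transformation, $F_a(u)={}_2F_1(-a,-a;\nu;u)$. Equation (8) then yields

$$\langle\xi_\infty^2\rangle=2p^2\int_0^1\!dt\int_0^t\!ds\,(st)^aF_a(s/t)=p\int_0^1u^{p-1}F_a(u)\,du .\tag{18}$$

The power series of $F_a$ has nonnegative coefficients, so it may be integrated term by term. This gives Eq. (15). ∎

*Proof of (b).* Here $0<p<1$. At $\nu=1-p$, Gauss's theorem sums the series (15) to

$${}_2F_1(1-p,p;p+1;1)-1=\mathrm{EB}_{\rm CTRW}(p).$$

If $\lambda\alpha>-1$, then $\nu>1-p$ and every term is strictly smaller. If $\lambda\alpha=-1$, then $\beta=p$. If $\lambda\alpha<-1$, then $\beta>p$, and the function (6) is strictly decreasing because the digamma function satisfies $\psi(1+\beta)<\psi(1+2\beta)$. ∎

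*Proof of (c).* Now $\nu=\frac12$. By the previous paragraph the series also gives the correct value at $p=\frac12$. For $\frac12\le p<1$, the logarithmic $p$-derivative of its $k$th term is

$$-2\sum_{j=0}^{k-1}\frac1{1-p+j}+\frac1p-\frac1{p+k}<-4+2<0 .$$

This proves the strict decrease.

For $a>0$, Eq. (17) gives

$$\frac12\,\partial_a\ln F_a(u)=\frac{\langle m(J)^2\,\psi(\nu+J+a)\rangle}{\langle m(J)^2\rangle}-\frac{\langle m(J)\,\psi(\nu+J+a)\rangle}{\langle m(J)\rangle}.$$

Both $m(k)$ and $\psi(\nu+k+a)$ increase with $k$. They are therefore nonnegatively correlated under the law of $J$ weighted by $m$, and the right side is nonnegative. By Eq. (18), $1+\mathrm{EB}=\int_0^1F_a(v^{1/p})\,dv$. Since $F_a(u)$ is strictly increasing in $u$ and $v^{1/p}$ is strictly increasing in $p$, EB is strictly increasing.

For Eq. (16), let $k\ge0$ be a random index with probabilities $[(-a)_k]^2/[k!\,(\frac12)_kF_a(1)]$. Then

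$$1+\mathrm{EB}=F_a(1)\Big\langle\frac p{p+k}\Big\rangle .$$

For large $a$, Gauss's theorem applied to $F_a$ and its first two derivatives gives

$$F_a(1)=\frac{\sqrt\pi\,\Gamma(2a+\frac12)}{\Gamma(a+\frac12)^2},\qquad\langle k\rangle=\frac{a^2}{2a-\frac12},\qquad\langle k(k-1)\rangle=\frac{a^2(a-1)^2}{(2a-\frac12)(2a-\frac32)} .$$

Hence $k/p\to\frac12$ in probability, and $\langle p/(p+k)\rangle\to\frac23$. Stirling's formula gives $F_a(1)\sim4^a/\sqrt2$, and Eq. (16) follows. ∎

At the new transition point the limit is approached very slowly.

**Proposition 3.** *For the pure power law with $\lambda=\frac12$, $\alpha=-2$ and $x(0)=0$,*

$$\mathrm{EB}_T=\frac\pi2-1-\frac{\pi(3\ln2-1)+o(1)}{\ln(T/\Delta)} .\tag{19}$$

*Proof.* In the proof of Lemma 1 we now have $f'(\eta)/f'(r)=1+O(|\eta-r|/r)$. Thus $g_1(r)=\kappa/r+O(r^{-2})$.

Brownian local time satisfies $\|\ell^r-\ell\|_{L^2}\le C\sqrt r$, and $\|\ell^r\|_{L^2}$ has Gaussian decay in $r$ [18]. Hence

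$$H=\int_0^\infty\big(\ell^r-\ell\,1_{r<1}\big)\frac{dr}r$$

converges in $L^2$. Equations (13) and (14) show that, after rescaling the path,

$$\frac S{\kappa\sqrt\tau}=\Big(\frac12\ln\tau+C'\Big)\ell+H+o(1)\quad\text{in }L^2,$$

with a deterministic constant $C'$. On the other hand, for $p=\frac12+\epsilon$ with $\epsilon\downarrow0$,

$$\int_0^1\rho_s^{2a}ds=\int_0^\infty r^{2\epsilon-1}\ell^r\,dr=\frac\ell{2\epsilon}+H+o(1)\quad\text{in }L^2 .$$

With $\epsilon=1/\ln\tau$, both variables are multiples of $\ell+2\epsilon H+o(\epsilon)$. The coefficient of $1/\ln\tau$ in $\mathrm{EB}_T$ is therefore the right derivative of Eq. (15) at $p=\frac12$.

The differentiated terms are $O(k^{-3/2}\ln k)$ uniformly for $p\ge\frac12$ near $\frac12$, so we may differentiate termwise. Put

$$\Phi(z,q)=\sum_{k\ge0}\frac{(z)_k}{k!}\frac q{q+k}=\frac{\Gamma(1+q)\Gamma(1-z)}{\Gamma(1+q-z)}.$$

The derivative equals $(\partial_q-2\partial_z)\Phi$ at $z=q=\frac12$. This is $\frac\pi2[(2-2\ln2)-4\ln2]=-\pi(3\ln2-1)$. ∎

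### C. Non-Gaussianity parameter

Let $G=\langle\overline{\delta^4}\rangle/(3\langle\overline{\delta^2}\rangle^2)-1$, where $\overline{\delta^4}$ is the time average of the fourth power of the increment. Since $\tau\langle\overline{\delta^4}\rangle=\int_0^\tau\langle g_2(R_t)\rangle dt$, Lemma 2 applies with $b=2a$ and $K=3\kappa^2$. For $\nu+2a>0$, Eq. (12) gives

$$\lim_{T\to\infty}G=\frac{p^2}{2p-1}\,\frac{\Gamma(\nu)\,\Gamma(\nu+2p-2)}{\Gamma(\nu+p-1)^2}-1 .\tag{20}$$

For $\nu+2a\le0$, $\langle\overline{\delta^4}\rangle$ is of order $T^{-\nu}$, with an extra factor $\ln T$ in the case of equality. Meanwhile $\langle\overline{\delta^2}\rangle^2$ is $O(T^{2a})$ in case (i) of Theorem 1 and $O(T^{-2\nu}\ln^2T)$ otherwise. Hence $G\to\infty$.

In the Stratonovich case $G$ thus has a finite limit exactly for $\alpha>-2/3$. For large $p$ this limit grows as $p\,4^p/(8\sqrt2)$, so the $p^4$ fit of Ref. [1] does not hold asymptotically.

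### D. The critical point and finite ensembles

From here on $\lambda=\frac12$. Given $N$ independent copies $V_i$ of a time average $V$, one measures

$$\widehat{\mathrm{EB}}=\frac{M_2}{M_1^2}-1,\qquad M_k=\frac1N\sum_{i=1}^NV_i^k .\tag{21}$$

This estimate can never exceed $N-1$. We compare it with the true value $\mathrm{EB}_V=\langle V^2\rangle/\langle V\rangle^2-1$ in two settings, each with a large parameter $n$.

- *At criticality:* $D=D_0(x^2+x_{\rm off}^2)$, where $x_{\rm off}=0$ is allowed if $x(0)\neq0$. Take $V=\overline{\delta^2}$, $n=4D_0T$ and $\Lambda(s)=s^2$.
- *Near criticality:* $\alpha\uparrow2$. Take $V=\xi_\infty$, $n=p$ and $\Lambda(s)=s\ln s$.

Put $h(s)=s\Lambda'(s)-\Lambda(s)$, which equals $s^2$ and $s$, respectively.

**Theorem 4.** *In both settings $n^{-1}\ln\langle V^s\rangle\to\Lambda(s)$ for every $s>0$. In particular, at $\alpha=2$ we have $\mathrm{EB}_T=\exp[8D_0T+o(T)]$ and $\xi\to0$ in probability.*

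*Suppose $n^{-1}\ln N\to h(\theta)$ for some $\theta>0$. Then the following limits hold in probability.*

*(a) If $\theta>2$, then $\widehat{\mathrm{EB}}/\mathrm{EB}_V\to1$.*

*(b) If $1<\theta\le2$, then $n^{-1}\ln\widehat{\mathrm{EB}}\to\Lambda(\theta)+(2-\theta)\Lambda'(\theta)-2\Lambda(1)$.*

*(c) If $\theta\le1$, then $\ln\widehat{\mathrm{EB}}/\ln N\to1$.*

*For every $\theta<2$, the ratio $\widehat{\mathrm{EB}}/\mathrm{EB}_V$ tends to zero exponentially in $n$.*

On the exponential scale, the number of trajectories needed to measure EB is therefore

$$N_c=e^{16D_0T}\quad(\alpha=2),\qquad N_c=e^{2p}\quad(\alpha\uparrow2).\tag{22}$$

*Proof.* *Moments at criticality.* Let $\sigma=\sqrt{2D_0}$. By symmetry we may take $x(0)\ge0$. Then $x=x_{\rm off}\sinh(\sigma B_t+\text{const})$, or $x=x(0)e^{\sigma B_t}$ if $x_{\rm off}=0$. In both cases $x=\varphi(B_t)$, with $|\varphi(y)|\le Ce^{\sigma|y|}$ and $\varphi'(y)\ge C^{-1}e^{\sigma y}$.

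The first bound gives $S\le C'T\exp(2\sigma\max_{t\le T}|B_t|)$. By the reflection principle, $\langle S^s\rangle\le C_sT^se^{2\sigma^2s^2T}$.

For the lower bound put $t_0=T-2\Delta$. Consider the event that $B_{t+\Delta}-B_t\ge1$ and $B_t\ge B_{t_0}-1$ for all $t\in[t_0,t_0+\Delta]$. It is independent of $B_{t_0}$, and its probability is positive and independent of $T$. On this event $S\ge C''e^{2\sigma B_{t_0}}$, so $\langle S^s\rangle\ge C_s'e^{2\sigma^2s^2T}$.

Since $n=2\sigma^2T$, this proves the moment formula. The values $s=1,2$ give $\mathrm{EB}_T$. The value $s=\frac12$ gives $\langle\xi^{1/2}\rangle=e^{-n/4+o(n)}\to0$.

*Moments near criticality.* Let $Z=\int_0^1|B_t|^{2a}dt$. Then $\langle Z^s\rangle\le2\langle|B_1|^{2as}\rangle$, again by reflection.

Put $t_1=1-1/p$. The event that $B_t\ge B_{t_1}$ throughout $[1-1/(2p),1]$ is independent of $B_{t_1}$, and its probability is positive and independent of $p$. On this event $Z\ge\max(B_{t_1},0)^{2a}/(2p)$. Stirling's formula now gives

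$$\ln\langle Z^s\rangle=as\ln(2as/e)+O(\ln p).$$

Dividing by $\langle Z\rangle^s$ yields $\Lambda(s)=s\ln s$.

*Sample moments.* This step follows the random energy model [15]. Let $0<k<\theta$. For $1<q\le2$, the von Bahr–Esseen inequality [22] gives

$$\Big\langle\Big|\frac{M_k}{\langle V^k\rangle}-1\Big|^q\Big\rangle\le CN^{1-q}\frac{\langle V^{kq}\rangle}{\langle V^k\rangle^q}.$$

The exponential rate of the right side is $(1-q)h(\theta)+\Lambda(kq)-q\Lambda(k)$. It vanishes at $q=1$, where its $q$-derivative is $h(k)-h(\theta)<0$. Taking $q$ close to one shows that

$$M_k/\langle V^k\rangle\to1\qquad(k<\theta).\tag{23}$$

Now let $k\ge\theta$. From $\sum V_i^k\le(\sum V_i^\theta)^{k/\theta}$ and Markov's inequality, with probability tending to one,

$$\frac1n\ln\sum_iV_i^k\le\frac k\theta\,[h(\theta)+\Lambda(\theta)]+o(1)=k\Lambda'(\theta)+o(1).$$

For $0<s<s'<\theta$ we also have $(\max_iV_i)^{s'-s}\ge M_{s'}/M_s$. By Eq. (23), the exponential rate of $\max_iV_i$ is at least $[\Lambda(s')-\Lambda(s)]/(s'-s)$. This tends to $\Lambda'(\theta)$ as $s,s'\uparrow\theta$. Consequently

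$$n^{-1}\ln M_k\to k\Lambda'(\theta)-h(\theta)=\Lambda(\theta)+(k-\theta)\Lambda'(\theta)\qquad(k\ge\theta).\tag{24}$$

Equations (23) and (24) with $k=1,2$ give (a)–(c). The rate in (b) is increasing in $\theta$, equals $h(1)>0$ at $\theta=1$, and reaches the rate $\Lambda(2)-2\Lambda(1)$ of $\mathrm{EB}_V$ only at $\theta=2$. In case (c) the rate is $h(\theta)\le h(1)$. This proves the last assertion. ∎

### E. Beyond the critical point

Let $D=D_0|x|^\alpha$ with $\alpha>2$, so that $p<0$. The solution is $x=cY^p$, where $Y$ is Brownian motion started at $y_0>0$. It reaches infinity when $Y$ first hits zero, at an almost surely finite time $t_*$.

A continuation beyond $t_*$ must therefore be chosen. We allow either $x=c|Y|^p$ or $x=c\,\mathrm{sgn}(Y)|Y|^p$. For $p>-\frac12$ both reproduce the MSD formula that Ref. [1] uses in this range.

**Theorem 5.** *(a) For $\alpha>6$, $\xi\to\mathcal M_{1/2}$ in distribution, $\mathrm{EB}=\frac\pi2-1$, and $\langle\overline{\delta^2}\rangle\sim C\Delta^{p+1/2}T^{-1/2}$ with $C>0$.*

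*(b) For $2<\alpha\le6$, $\overline{\delta^2}=\infty$ almost surely on the event $t_*<T-\Delta$.*

*(c) For $2<\alpha<6$ put $\gamma=(\alpha-2)/4$, and consider the sampled sum $\Sigma_m=\sum_{j=0}^{m-1}[x((j+1)\Delta)-x(j\Delta)]^2$. As $m\to\infty$,*

$$\frac{\Sigma_m}{2c^2\Delta^pm^{|p|}}\to U\ \text{ in distribution},\qquad\langle e^{-sU}\rangle=\big\langle e^{-2\Gamma(1-\gamma)s^\gamma|B_1|}\big\rangle .\tag{25}$$

*For $N$ independent copies of $\Sigma_m$,*

$$\lim_{N\to\infty}\lim_{m\to\infty}\frac{\langle\widehat{\mathrm{EB}}\rangle}N=\frac{6-\alpha}4 .\tag{26}$$

*Proof of (a).* Here $-\frac12<p<0$. Split $f=f_\epsilon+e_\epsilon$, with $f_\epsilon=f\,1_{|y|>\epsilon}$. Then $\|e_\epsilon\|_2\to0$ as $\epsilon\to0$.

The function $f_\epsilon$ satisfies (H). The convergence proof in Theorem 1 uses only (H) and the condition $\nu<1$ for $a<0$. It applies with $\nu=\frac12$ and $\nu+a<0$, and gives $S[f_\epsilon]/\sqrt T\to I[f_\epsilon]\,\ell$ with two moments.

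Next, $S[e_\epsilon]\le4\int_0^Te_\epsilon(Y_t)^2dt$. The bound $(2\pi t)^{-1/2}$ on the Gaussian density and (B4) give

$$\|S[e_\epsilon]\|_{L^2}\le C\sqrt T\,\|e_\epsilon\|_2^2 .$$

Likewise $I[e_\epsilon]\le2\|e_\epsilon\|_2^2$. Both $S^{1/2}$ and $I^{1/2}$ are seminorms in $f$. We may therefore let $T\to\infty$ and then $\epsilon\to0$, obtaining $S/\sqrt T\to I[f]\,\ell$ with two moments and $0<I[f]<\infty$. Scaling gives $I[f]\propto\Delta^{p+1/2}$. ∎

*Proof of (b).* Almost surely $Y_{t_*+\Delta}\ne0$, so $x(t+\Delta)$ is bounded for $t$ near $t_*$. On every interval $[t_*,t_*+\epsilon]$ the local time of $Y$ is positive at zero and continuous in space. Since $2p\le-1$, the integral of $x(t)^2=c^2|Y_t|^{2p}$ over this interval diverges. ∎

*Proof of (c).* By scaling take $\Delta=1$. Put $z_j=\sqrt m\,Y_j$ and $u_j=|z_j|^p$. Then

$$\frac{\Sigma_m}{c^2m^{|p|}}=2\sum_{j=1}^mu_j^2+u_0^2-u_m^2-2\sum_{j=0}^{m-1}(\pm u_ju_{j+1}),\tag{27}$$

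and $u_0,u_m\to0$ in probability.

Consider the point process $\{z_j\}_{1\le j\le m}$. Its $k$th factorial moment density is a sum of Gaussian transition densities over ordered indices. On bounded sets this Riemann sum converges boundedly to

$$k!\int_{0<t_1<\dots<t_k<1}\prod_{i=1}^k\frac{dt_i}{\sqrt{2\pi(t_i-t_{i-1})}}=\langle|B_1|^k\rangle,\qquad t_0=0.$$

These are the factorial moment densities of a Poisson process on the line with random constant intensity $|B_1|$. They determine its law because $|B_1|$ has Gaussian tails. Hence $\{z_j\}$ converges to this process.

Since $2p<-1$, distant points contribute little:

$$\Big\langle\sum_{j=1}^mu_j^2\,1_{|z_j|>L}\Big\rangle\le\sum_{j=1}^m\frac1{\sqrt{2\pi mj}}\int_{|z|>L}|z|^{2p}dz\le CL^{2p+1}.\tag{28}$$

Thus $\sum u_j^2$ converges in distribution to the sum $U$ of $|z|^{2p}$ over the limiting points. Its Laplace transform is that of Eq. (25), because $2p=-1/\gamma$ and

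$$\int_{-\infty}^\infty\big(1-e^{-s|z|^{-1/\gamma}}\big)dz=2\Gamma(1-\gamma)s^\gamma.$$

For fixed $L$, the probability that two consecutive $z_j$ both lie in $[-L,L]$ is $O(m^{-1/2})$. Outside this event the Cauchy–Schwarz inequality gives

$$\sum u_ju_{j+1}\le2\Big(\sum u_j^2\Big)^{1/2}\Big(\sum u_j^2\,1_{|z_j|>L}\Big)^{1/2}.$$

By Eq. (28), the cross terms in Eq. (27) vanish as $m\to\infty$ and then $L\to\infty$. This proves Eq. (25).

Finally, $1-\langle e^{-sU}\rangle\sim Cs^\gamma$ as $s\to0$, so $U$ has a regularly varying tail of index $\gamma\in(0,1)$. For independent positive variables with such a tail, $\langle\sum U_i^2/(\sum U_i)^2\rangle\to1-\gamma$ as $N\to\infty$ [23]. The ratio is bounded and continuous, so Eq. (26) follows. ∎

## IV. Discussion and conclusions

For the Stratonovich HDP of Ref. [1] we have obtained the following picture.

| Range | Long time behavior of $\xi$ | EB |
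|---|---|---|
| $\alpha\le-2$ | half-Gaussian | $\pi/2-1$ |
| $-2<\alpha<2$ | $\propto\int_0^1\lvert B_s\rvert^{2p-2}ds$ | Eq. (15) with $\nu=1/2$ |
| $\alpha=2$ | tends to zero in probability | $\exp[8D_0T+o(T)]$ |
| $2<\alpha\le6$ | $\overline{\delta^2}$ infinite after explosion | undefined |
| $\alpha>6$ | half-Gaussian | $\pi/2-1$ |

We ran no simulations, but several published values can be compared with these results. At $\alpha=1$ the exact value $4/3$ is close to the simulated $1.4$ and is twice the earlier estimate [2]. At $\alpha=-2$ the simulated value of about $0.4$ [1,2] lies below the limit $0.571$. The correction (19) has this sign and is not small at the trajectory lengths used.

Theorem 4 explains the lack of convergence with the number of trajectories. The critical runs of Ref. [1], with $D_0=0.01$, $T=10^4$ and $N=10^3$, have $\theta\approx0.13$. In this regime the measured EB is set by $N$ rather than by the process. For the same $N$, the asymptotic criterion $N=e^{2p}$ gives $\alpha\approx1.4$. This is near the value $3/2$ beyond which Ref. [1] suspected insufficient statistics. Equation (26) shows that the measured fluctuations decrease again for $\alpha>2$, while remaining proportional to $N$ for $\alpha<6$.

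The resemblance to the CTRW also becomes precise. The CTRW value bounds EB from above, and at $\lambda\alpha=-1$ the two amplitude distributions are identical. The vanishing of the scatter near $\xi=0$ was proposed in Refs. [1,2] as a way to distinguish the two processes. In case (i) of Theorem 1 with $\alpha<0$ this test is valid. There $\xi_\infty\ge C(\max_{s\le1}\rho_s)^{2a}$, so the probability that $\xi_\infty<\epsilon$ vanishes faster than any power of $\epsilon$. For $\lambda\alpha\le-1$ the test fails at long times, because the Mittag-Leffler density is positive at zero.

Some cases are not covered. We have not treated the absorbing regime $\nu\le0$, or regularized diffusivities and $\alpha\geq2$ outside the Stratonovich interpretation. For $\alpha>2$ our results concern the pure power law with the stated continuations, and the sampled sum at $\alpha=6$ is left open. Apart from Proposition 3, we have not derived finite time corrections.
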